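\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\As}{\mathcal{A}}
\newcommand{\rt}{\mathrm{rt}}
\newcommand{\pos}{\mathrm{pos}}

\begin{document}

\title{Reset words and Burnside identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We investigate how the subgroups of the transition monoid of an automaton affect the length of its reset words. We consider two standard classes: aperiodic automata, which have no nontrivial subgroup, and automata without involutions, which have no subgroup of even order. For both, the published upper bound is quadratic in the number $n$ of states, while the published lower bound is linear.

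For aperiodic automata, we prove a bound in terms of the index: if the identity $x^c=x^{c+1}$ holds, then a shortest reset word has length $O(n^{3/2}+cn\log n)$. This is a polynomial improvement on Trahtman's bound whenever $c\le n^{1-\varepsilon}$. It requires neither strong connectivity nor a bound on the alphabet. It does not improve the general aperiodic bound, since the index can be as large as $n-1$.

For automata without involutions, we show that the quadratic order is the right one, already over two letters. The same construction yields a dichotomy. For fixed $c>p\ge1$, the worst case among automata with a zero satisfying $x^c=x^{c+p}$ is $\Theta(n^2)$ when $p\ge2$, and $O(n^{3/2})$ when $p=1$.
\end{abstract}

\section{Introduction}

\noindent\textbf{Context.}
A \emph{reset word} of a deterministic automaton sends all states to the same one. When such a word exists, the automaton is \emph{synchronizing}, and the length of a shortest one is its \emph{reset threshold}. \v{C}ern\'y~\cite{cerny} exhibited $n$-state automata with threshold $(n-1)^2$, and the conjecture named after him asserts that this is the worst case. The problem is still open~\cite{volkov22,szykula}. Much of the effort has therefore gone into restricted classes, which are catalogued in Volkov's list~\cite{list}.

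A natural restriction is to constrain the subgroups of the transition monoid. Forbidding all nontrivial ones gives the \emph{aperiodic} automata, which recognize the star-free languages~\cite{schutz}, or equivalently the first-order definable ones~\cite{mp}. Trahtman~\cite{trahtman07} proved that their threshold is at most $n(n-1)/2$. Volkov~\cite{volkov09} lowered this to $\lfloor n(n+1)/6\rfloor$ in the strongly connected case. On the other side, the best lower bound is $n+\lfloor n/2\rfloor-2$, which follows from work of Ananichev~\cite{ananichev}. Linear upper bounds are known under extra structural hypotheses, for instance for generalized monotonic automata~\cite{av}.

Forbidding only the subgroups of even order gives the \emph{automata without involutions}. Trahtman~\cite{trahtman08} gave the upper bound $(n-1)^2$ for this larger class. The only lower bound recorded for it is the linear one inherited from aperiodic automata~\cite[item~A8]{list}. Thus, for both classes, one asks where the threshold lies between linear and quadratic.

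\smallskip
\noindent\textbf{Burnside identities.}
We approach both questions through the identities $x^c=x^{c+p}$. An automaton satisfies this identity when $w^c$ and $w^{c+p}$ act in the same way for every word $w$. The \emph{period} $p$ controls the subgroups: an automaton is aperiodic when one can take $p=1$, and it has no involutions when one can take $p$ odd. In an aperiodic automaton, the least possible $c$ is the \emph{index}. It bounds the number of times a word can be repeated before it stops moving the states.

Automata with a \emph{zero} (a state fixed by all letters) are an important special case. Their threshold is at most $n(n-1)/2$, and this is optimal~\cite{rystsov}. Trahtman's proof simply invokes this bound for them, without using aperiodicity.

\smallskip
\noindent\textbf{Contributions.}
Our main theorem states that a synchronizing aperiodic automaton of index $c$ has threshold at most
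\[
5n^{3/2}+cn(1+\ln n).
\]
We are not aware of an earlier bound in terms of the index. For automata with a zero, we refine the bound and obtain $o(n^2)$ as soon as $c=o(n)$.

The proof rests on a combinatorial lemma that holds in every synchronizing automaton. In any set of $k$ states, there are two that can be placed at distance $O(n/k)$ from one another by a word of length $O(\min(n,n^2/k^2))$. Once a word $u$ leads from one state to the other, the word $u^c$ merges them. This last step is a standard use of aperiodicity; see~\cite{trahtman07} for arguments of this kind.

We then turn to nontrivial periods. For every $n\ge5$, we give a binary $n$-state automaton without involutions whose threshold is at least $(n+1)^2/4-2$. This settles the order of magnitude for that class. A variant satisfies $x^{p+1}=x^{2p+1}$ for any given $p\ge2$ and still has a quadratic threshold. Hence, the main theorem fails for every period other than~$1$.

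The construction is simple, and its mechanism is not new: every state has to cross a long path that wrong letters interrupt. Martyugin~\cite{martyugin}, Pribavkina~\cite{pribavkina}, and Ananichev and Vorel~\cite{anvo} used such paths to obtain automata with a zero and threshold $n^2/4+O(n)$. Our contribution on this side is the control of the subgroups and of the identities. We do not exclude that some members of these earlier series have no involutions either.

\begin{remark}
We do not settle the aperiodic problem. Our upper bound is not linear, and it gives no improvement when the index is of order $n$. Moreover, our lower bounds use a zero, so they say nothing about strongly connected automata.
\end{remark}

\noindent\textbf{Organization.}
Section~\ref{sec:prelims} fixes the terminology. Section~\ref{sec:aper} is devoted to the upper bounds for aperiodic automata. Section~\ref{sec:groups} contains the lower bounds and the dichotomy.

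\section{Preliminaries}\label{sec:prelims}

\noindent\textbf{Automata.}
An \emph{automaton} $\As$ consists of a finite set of states $Q$, a finite alphabet $A$ and a total map $Q\times A\to Q$. We write $q\cdot w$ for the state reached from $q$ by reading $w\in A^*$, and $S\cdot w=\{q\cdot w\mid q\in S\}$ for $S\subseteq Q$. Throughout the paper, $n=|Q|$, and we assume that $n\ge2$.

A word $w$ \emph{merges} $x$ and $y$ if $x\cdot w=y\cdot w$. It is a \emph{reset word} if $|Q\cdot w|=1$. When $\As$ is synchronizing, we write $\rt(\As)$ for its reset threshold. In this case, some state is reachable from all states: take the image of a reset word.

A \emph{zero} is a state $0$ such that $0\cdot a=0$ for all $a\in A$. An automaton with a zero is synchronizing if and only if $0$ is reachable from all states. Indeed, one may then send the states to $0$ one after the other. We use the following classical bound~\cite[Theorem~6.1]{rystsov}.

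\begin{theorem}\label{thm:rystsov}
If $\As$ is synchronizing and has a zero, then $\rt(\As)\le n(n-1)/2$.
\end{theorem}

\noindent\textbf{Identities.}
For $u,v\in A^*$, we write $u\equiv v$ when $q\cdot u=q\cdot v$ for all $q\in Q$. We say that $\As$ \emph{satisfies} $x^c=x^{c+p}$ if $w^c\equiv w^{c+p}$ for all $w\in A^*$. In this case, it also satisfies $x^{c'}=x^{c'+p}$ for all $c'\ge c$.

An automaton is \emph{aperiodic} if it satisfies $x^c=x^{c+1}$ for some $c\ge1$. The least such $c$ is its \emph{index}. It is at most $n-1$, since the states $q,q\cdot w,q\cdot w^2,\dots$ are pairwise distinct until a fixed point of $w$ is reached.

An automaton is \emph{without involutions} if $q\cdot w^2=q$ implies $q\cdot w=q$, for all $q\in Q$ and $w\in A^*$.

\begin{fact}\label{fct:odd}
If $\As$ satisfies $x^c=x^{c+p}$ with $p$ odd, then $\As$ is without involutions.
\end{fact}

\begin{proof}
Assume that $q\cdot w^2=q$. Then $q=q\cdot w^{2c}=q\cdot w^{2c+p}$. Since $2c+p$ is odd, the last state is $q\cdot w$.
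\end{proof}

\section{Aperiodic automata}\label{sec:aper}

In this section, we prove the main theorem. We first derive it from a combinatorial lemma, then prove the lemma, and finally refine the bound for automata with a zero.

\subsection{Main theorem}

We show that there is a reset word of a specific shape, in which the index appears only as an exponent.

\begin{theorem}\label{thm:main}
Let $\As$ be a synchronizing automaton satisfying $x^c=x^{c+1}$. It has a reset word $v_1u_1^c\cdots v_mu_m^c$ such that
\[
\sum_{i=1}^m|v_i|\le5n^{3/2}
\quad\text{and}\quad
\sum_{i=1}^m|u_i|\le n(1+\ln n).
\]
In particular, $\rt(\As)\le5n^{3/2}+cn(1+\ln n)$.
\end{theorem}

The proof compresses the set $Q$ greedily. For $2\le k\le n$, we let
\[
D_k=\left\lfloor\frac{n-1}{k-1}\right\rfloor\ge1.
\]
Each step relies on the following lemma. Note that it does not assume aperiodicity.

\begin{lemma}\label{lem:close}
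Let $\As$ be a synchronizing automaton and let $S\subseteq Q$ have size $k\ge2$. There exist distinct states $x,y\in S$ and words $u,v\in A^*$ such that $x\cdot v=y\cdot vu$ and
\[
|u|\le D_k,\qquad |v|\le D_k(D_k+2),\qquad |v|\le2n.
\]
\end{lemma}

We shall also need some elementary estimates.

\begin{fact}\label{fct:sums}
Let $\ell\ge1$ be an integer. The following properties hold, where $k$ ranges over $\{2,\dots,n\}$:
\begin{enumerate}
\item There are at most $n/(\ell+1)$ values $k$ such that $D_k>\ell$.
\item $\sum_{k:\,D_k\le\ell}D_k\le n(1+\ln\ell)$.
\item $\sum_{k:\,D_k\le\ell}D_k(D_k+2)\le3\ell n$.
\end{enumerate}
\end{fact}

\begin{proof}
For $i\ge1$, we have $D_k\ge i$ if and only if $k-1\le(n-1)/i$. This holds for at most $n/i$ values of $k$, which gives the first assertion. Moreover,
\[
D_k=\sum_{i=1}^{D_k}1
\quad\text{and}\quad
D_k(D_k+2)=\sum_{i=1}^{D_k}(2i+1).
\]
By exchanging the summations, we bound the two sums in the statement by $\sum_{i=1}^{\ell}n/i\le n(1+\ln\ell)$ and $\sum_{i=1}^{\ell}(2i+1)n/i\le3\ell n$, respectively.
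\end{proof}

We first use Lemma~\ref{lem:close} to prove the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S_0=Q$. Assume that $S_{i-1}$ is defined and has size $k\ge2$. Lemma~\ref{lem:close} yields distinct states $x,y\in S_{i-1}$ and words $u_i,v_i$ such that $x\cdot v_i=y\cdot v_iu_i$. Since $u_i^{c+1}\equiv u_i^c$, we get
\begin{equation}\label{eq:merge}
x\cdot v_iu_i^c=y\cdot v_iu_i^{c+1}=y\cdot v_iu_i^c.
\end{equation}
We let $S_i=S_{i-1}\cdot v_iu_i^c$. By~\eqref{eq:merge}, we have $|S_i|<|S_{i-1}|$. Hence, some $S_m$ is a singleton and $v_1u_1^c\cdots v_mu_m^c$ is a reset word. Moreover, each size $k$ is handled at most once.

It remains to bound the lengths. Since $D_k\le n$ for all $k$, Fact~\ref{fct:sums} applied with $\ell=n$ yields $\sum_i|u_i|\le n(1+\ln n)$. For the words $v_i$, let $\ell=\lfloor\sqrt n\rfloor$. By Fact~\ref{fct:sums}, the steps with $D_k\le\ell$ contribute at most $3\ell n\le3n^{3/2}$ letters. There are at most $n/(\ell+1)\le\sqrt n$ other steps, and each contributes at most $2n$ letters. Altogether, $\sum_i|v_i|\le5n^{3/2}$.
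\end{proof}

Theorem~\ref{thm:main} has a logical consequence. Recall that for every word $w$, the words $w^{2^r}$ and $w^{2^r+1}$ satisfy the same $\mathrm{FO}(<)$ sentences of quantifier rank $r$, and that this equivalence is a congruence (see~\cite{straubing}). Hence, the minimal automaton of a language defined by such a sentence satisfies $x^{2^r}=x^{2^r+1}$.

\begin{corollary}
Let $\As$ be the minimal automaton of a language defined by an $\mathrm{FO}(<)$ sentence of quantifier rank~$r$. If $\As$ is synchronizing, then $\rt(\As)\le5n^{3/2}+2^rn(1+\ln n)$.
\end{corollary}

\subsection{Proof of Lemma~\ref{lem:close}}

We fix a state $z$ that is reachable from all states, and we write $D=D_k$. By definition of $D_k$,
\begin{equation}\label{eq:D}
(k-1)D\le n-1\quad\text{and}\quad(k-1)(D+1)\ge n.
\end{equation}

The idea is to let each state of $S$ explore $D+1$ states, so that two explorations must overlap. There is a difficulty: while we steer one state, all the others move too. By the time the second state reaches the common point, the first one may be far away. We overcome this by looking only at the \emph{beginning} of each trajectory.

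\smallskip
\noindent\textbf{Step 1: exploring.}
Let $S=\{x_1,\dots,x_k\}$. We define words $w_1,\dots,w_k$ by induction. Consider a shortest word sending $x_i\cdot w_1\cdots w_{i-1}$ to $z$. If it has length at most $D$, we let $w_i$ be this word. Otherwise, $w_i$ is its prefix of length $D$. A shortest path does not repeat a state. Therefore, when reading $w_i$ from $x_i\cdot w_1\cdots w_{i-1}$, one either reaches $z$ or visits $D+1$ distinct states.

Let $w=w_1\cdots w_k$. Since $k\le2(k-1)$, it follows from~\eqref{eq:D} that $|w|\le kD\le2n$.

\smallskip
\noindent\textbf{Step 2: finding an overlap.}
For $x\in S$ and $0\le t\le|w|$, we write $x(t)$ for the state reached from $x$ by reading the first $t$ letters of $w$. Let $\tau(x)$ be the least $t$ such that the set $\{x(0),\dots,x(t)\}$ contains $z$ or has $D+1$ elements. It exists by Step~1. We define
\[
E(x)=\{x(0),\dots,x(\tau(x))\}.
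\]
By minimality of $\tau(x)$, we have $|E(x)|\le D+1$. Moreover, equality holds when $z\notin E(x)$.

We claim that the sets $E(x)$ for $x\in S$ are not pairwise disjoint. Otherwise, at most one of them contains $z$, so that at least $k-1$ of them have $D+1$ elements. The remaining one is nonempty. By~\eqref{eq:D}, their union has at least $(k-1)(D+1)+1>n$ elements, a contradiction.

We obtain distinct states $x,y\in S$ and times $i\le\tau(x)$ and $j\le\tau(y)$ such that $x(i)=y(j)$. By symmetry, we may assume that $i\le j$.

\smallskip
\noindent\textbf{Step 3: shortening.}
We have $i\le\tau(x)$ and $i\le j\le\tau(y)$. Consequently,
\[
(x(t),y(t))\in E(x)\times E(y)\quad\text{for all $t\le i$}.
\]
These pairs form a path from $(x,y)$ to $(x(i),y(i))$ in the product of $\As$ with itself. This path visits at most $(D+1)^2$ distinct pairs. By removing its loops, we get a word $v$ such that $x\cdot v=x(i)$ and $y\cdot v=y(i)$. It satisfies $|v|\le(D+1)^2-1=D(D+2)$ and $|v|\le i\le2n$.

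Similarly, $y(i),y(i+1),\dots,y(j)$ is a path of $\As$ inside $E(y)$. By removing its loops, we get a word $u$ such that $|u|\le D$ and $y(i)\cdot u=y(j)$. Altogether,
\[
y\cdot vu=y(j)=x(i)=x\cdot v.
\]
This completes the proof of Lemma~\ref{lem:close}.\qed

\subsection{Automata with a zero}

When there is a zero, we may stop the greedy procedure early and finish with shortest paths. This has a second advantage: the identity is needed only for short words.

\begin{proposition}\label{prop:zero}
Let $\As$ be a synchronizing automaton with a zero, and let $c,\ell\ge1$ be integers. Assume that $u^c\equiv u^{c+1}$ for all words $u$ such that $|u|\le\ell$. Then,
\[
\rt(\As)\le3\ell n+cn(1+\ln\ell)+\frac{n^2}{\ell+1}.
\]
\end{proposition}

\begin{proof}
We run the procedure from the proof of Theorem~\ref{thm:main} as long as the current set has a size $k\ge2$ such that $D_k\le\ell$. In these steps, $|u_i|\le\ell$, so that~\eqref{eq:merge} holds. By Fact~\ref{fct:sums}, the word built in this way has length at most $3\ell n+cn(1+\ln\ell)$.

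Let $S$ be the final set and $k=|S|$. Either $k=1$ or $D_k\ge\ell+1$. In both cases, $k-1\le n/(\ell+1)$. Since $0\in S$, at most $n/(\ell+1)$ states remain to be sent to $0$. We handle them one by one, with fewer than $n$ letters each.
\end{proof}

\begin{corollary}\label{cor:zero}
Let $\As$ be a synchronizing aperiodic automaton with a zero, and let $c$ be its index. Then,
\[
\rt(\As)\le4n^{3/2}+cn\left(2+\ln\frac nc\right).
\]
In particular, the threshold is $o(n^2)$ when $c=o(n)$.
\end{corollary}

\begin{proof}
We apply Proposition~\ref{prop:zero} with $\ell=\lfloor\min(\sqrt n,n/c)\rfloor$, which is at least $1$ since $c<n$. We have $3\ell n\le3n^{3/2}$, $\ln\ell\le\ln(n/c)$ and $n^2/(\ell+1)\le n^{3/2}+cn$.
\end{proof}

\section{Nontrivial periods}\label{sec:groups}

We now show that the period $1$ is essential in Theorem~\ref{thm:main}. We prove the two following statements.

\begin{theorem}\label{thm:invol}
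For every $n\ge5$, there exists a synchronizing automaton $\As$ without involutions, with $n$ states, two letters and a zero, such that $\rt(\As)\ge(n+1)^2/4-2$.
\end{theorem}

\begin{theorem}\label{thm:period}
For all $p\ge2$ and $n\ge2p$, there exists a synchronizing automaton $\As$ with $n$ states and a zero, which satisfies $x^{p+1}=x^{2p+1}$ and such that $\rt(\As)\ge n^2/(4p)$.
\end{theorem}

Both are instances of a single construction.

\subsection{The construction}

Let $G$ be a finite group with a generating set $X$. Let $B$ be an alphabet disjoint from $X$, and let $d=d_1\cdots d_m\in B^+$. We define an automaton $\As(G,X,d)$ over $X\cup B$. Its states are the elements of $G$, together with new states $t_1,\dots,t_m$. Thus, $n=|G|+m$. We also write $t_0=1_G$ and $0=t_m$. The transitions are as follows:
\begin{itemize}
\item The state $0$ is a zero.
\item A letter $s\in X$ sends each $g\in G$ to $gs$. It sends each $t_j$ with $1\le j<m$ to the state $s\in G$.
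\item A letter $b\in B$ fixes each $g\in G\setminus\{1_G\}$. It sends each $t_j$ with $0\le j<m$ to $t_i$, where $i$ is the length of the longest prefix of $d$ that is a suffix of $d_1\cdots d_jb$.
\end{itemize}
Over $B$, the states $t_0,\dots,t_m$ form the usual string-matching automaton of $d$~\cite{kmp}. We recall its behavior, which is immediate by induction on $|u|$.

\begin{fact}\label{fct:kmp}
Let $u\in B^*$ and $0\le j<m$. If $d$ is a factor of $d_1\cdots d_ju$, then $t_j\cdot u=0$. Otherwise, $t_j\cdot u=t_i$, where $i<m$ is the length of the longest prefix of $d$ that is a suffix of $d_1\cdots d_ju$.
\end{fact}

We associate a \emph{position} in $G$ with every nonzero state: $\pos(g)=g$ for $g\in G$, and $\pos(t_j)=1_G$ for $j<m$. Let $h:(X\cup B)^*\to G$ be the morphism such that $h(s)=s$ for $s\in X$ and $h(b)=1_G$ for $b\in B$. The next fact is immediate from the definition.

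\begin{fact}\label{fct:pos}
If $q\cdot w\ne0$, then $\pos(q\cdot w)=\pos(q)h(w)$. Moreover, if $w$ ends with a letter of $X$, then $q\cdot w\in G\cup\{0\}$.
\end{fact}

We first bound the threshold from below.

\begin{lemma}\label{lem:lower}
The automaton $\As(G,X,d)$ is synchronizing, and its threshold is at least $|G|(m+1)-1$.
\end{lemma}

\begin{proof}
The word $d$ sends every $t_j$ to $0$. Since $X$ generates the finite group $G$, every $g\in G$ is sent to $t_0$ by a word of $X^*$. Hence, $0$ is reachable from all states and the automaton is synchronizing.

Consider a reset word $u_0s_1u_1\cdots s_ru_r$, with $u_i\in B^*$ and $s_i\in X$. It sends every $g\in G$ to $0$. No letter of $X$ sends a nonzero state to $0$. Thus, the run from $g$ first reaches $0$ while reading some $u_i$. By Fact~\ref{fct:pos}, just before $u_i$, this run is in the state $gs_1\cdots s_i\in G$. This state must be $1_G$, since the other elements of $G$ are fixed by $u_i$. By Fact~\ref{fct:kmp}, it follows that $d$ is a factor of $u_i$.

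Since $g=(s_1\cdots s_i)^{-1}$, distinct elements $g$ yield distinct indices $i$. Therefore, at least $|G|$ of the words $u_i$ have length at least $m$, and $r\ge|G|-1$. The bound follows.
\end{proof}

\subsection{Identities}

We turn to the identities satisfied by $\As(G,X,d)$. There are two cases, depending on whether the word contains a letter of~$X$.

\begin{lemma}\label{lem:withX}
Let $p\ge1$ be such that $g^p=1_G$ for all $g\in G$. If $w$ contains a letter of $X$, then $w^{p+1}\equiv w^{2p+1}$.
\end{lemma}

\begin{proof}
Write $w=usv$ with $s\in X$, and let $w'=vus$. For every $i\ge0$, we have $w^{i+1}=us(w')^iv$. By Fact~\ref{fct:pos}, the word $us$ sends all states into $G\cup\{0\}$. Hence, it suffices to check that $(w')^p$ and $(w')^{2p}$ agree on this set.

Let $g\in G$. Since $w'$ ends with $s$ and $h(w')^p=1_G$, Fact~\ref{fct:pos} yields $g\cdot(w')^p\in\{g,0\}$. In both cases, $g\cdot(w')^{2p}=g\cdot(w')^p$.
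\end{proof}

\begin{lemma}\label{lem:withoutX}
Let $w\in B^+$. The two following properties hold:
\begin{enumerate}
\item If $B=\{a\}$ and $d=a^m$, then $w^m\equiv w^{m+1}$.
\item If the letters of $d$ are pairwise distinct, then $w^2\equiv w^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The word $w$ fixes $0$ and all elements of $G\setminus\{1_G\}$. Hence, we only have to consider the states $t_j$ with $0\le j<m$. In the first case, $w^m$ sends all of them to $0$, and we are done.

In the second case, let $y_i=d_1\cdots d_jw^i$ for $i\ge2$. Observe that a factor of $w^i$ with pairwise distinct letters has length at most $|w|$. Consider an occurrence of $d$ in $y_i$. If it starts inside $d_1\cdots d_j$, then it ends within the first copy of $w$. Otherwise, $d$ is a factor of $w^i$ of length at most $|w|$, and thus a factor of $w^2$. Consequently, $d$ is a factor of $y_i$ if and only if it is a factor of $y_2$.

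By the same observation, a prefix of $d$ is a suffix of $y_i$ if and only if it is a suffix of $w$. Neither condition depends on $i$. Therefore, Fact~\ref{fct:kmp} yields $t_j\cdot w^2=t_j\cdot w^3$.
\end{proof}

We are ready to prove the two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:invol}]
Let $k$ be an odd integer such that $|k-(n+1)/2|\le1$. Since $n\ge5$, we have $3\le k\le n-1$. Let $m=n-k$, let $G$ be the cyclic group of order $k$ with a generator $s$, and let $\As=\As(G,\{s\},a^m)$. It has $n$ states and two letters. By Lemma~\ref{lem:lower},
\[
\rt(\As)\ge k(n+1-k)-1\ge\frac{(n+1)^2}{4}-2.
\]
By Lemmas~\ref{lem:withX} and~\ref{lem:withoutX}, $\As$ satisfies $x^c=x^{c+k}$ for $c=\max(k+1,m)$. Since $k$ is odd, Fact~\ref{fct:odd} implies that $\As$ is without involutions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:period}]
Let $r\ge1$ be the largest integer such that $p^r\le n/2$. Let $G=(\mathbb Z/p\mathbb Z)^r$ and let $X$ be its standard generating set. Finally, let $d$ be a word made of $m=n-p^r$ distinct letters, and let $\As=\As(G,X,d)$. By Lemmas~\ref{lem:withX} and~\ref{lem:withoutX}, $\As$ satisfies $x^{p+1}=x^{2p+1}$. Moreover, $|G|>n/(2p)$ and $m\ge n/2$. Thus, Lemma~\ref{lem:lower} yields $\rt(\As)\ge|G|m\ge n^2/(4p)$.
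\end{proof}

\subsection{Consequences}

Theorems~\ref{thm:rystsov} and~\ref{thm:invol} determine the order of the worst case for automata without involutions that have a zero.

\begin{corollary}\label{cor:invol}
For $n\ge5$, the maximal threshold of a synchronizing $n$-state automaton without involutions and with a zero lies between $(n+1)^2/4-2$ and $n(n-1)/2$.
\end{corollary}

\begin{remark}
The lower bound also applies to the class of all automata without involutions. Together with the upper bound $(n-1)^2$ of~\cite[Theorem~6]{trahtman08}, it shows that the worst case in this class is $\Theta(n^2)$. According to~\cite[item~A8]{list}, some points in the proof of that upper bound are unclear. None of our numbered results depends on it.
\end{remark}

Finally, combining Theorems~\ref{thm:rystsov}, \ref{thm:main} and~\ref{thm:period} gives the announced dichotomy.

\begin{corollary}
Fix integers $c>p\ge1$. The maximal threshold of a synchronizing $n$-state automaton with a zero satisfying $x^c=x^{c+p}$ is $O(n^{3/2})$ if $p=1$, and $\Theta(n^2)$ if $p\ge2$.
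\end{corollary}

\section{Conclusion}

We proved that aperiodic automata of index $c$ have reset words of length $O(n^{3/2}+cn\log n)$. We also showed that every period $p\ge2$ allows quadratic thresholds. In particular, forbidding involutions does not lower the order of magnitude.

Three questions remain. The first is whether the dependence on the index can be removed. Our argument pays for a long run of a word $u$ while merging a single pair of states, and one would like such a run to merge many pairs. The second is whether the exponent $3/2$ can be lowered when the index is bounded. The words $u_i$ in Theorem~\ref{thm:main} have total length $O(n\log n)$, so that only the words $v_i$ stand in the way. The third is whether \emph{strongly connected} automata without involutions can have a superlinear threshold.

\end{document}
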